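\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Var}{\operatorname{\mathbb{V}ar}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ii}{{\rm i}}
\newcommand{\dd}{{\rm d}}
\newcommand{\T}{^{\rm T}}
\newcommand{\vt}{\vartheta}
\newcommand{\vr}{\varrho}
\newcommand{\ve}{\varepsilon}
\newcommand{\MI}{Model~{\sc i}}
\newcommand{\MII}{Model~{\sc ii}}
\newcommand{\vb}{\vspace{3mm}}

\title[Optimal rates for Markov-modulated infinite-server queues]{Markov-modulated infinite-server queues in the central-limit regime: optimal rates and local expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

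\begin{document}

\begin{abstract}
This paper considers an infinite-server queue whose arrival and service rates are modulated by a finite Markov chain. When the arrival rates are multiplied by $N$ and the transition rates by $N^\alpha$, the number of jobs is known to obey a central limit theorem. We determine its accuracy for every $\alpha>0$, for both variants of the model, and in the transient as well as the stationary case. With $n=N^{\min\{\alpha,1\}}$, the point probabilities have an Edgeworth expansion of every order in $n^{-1/2}$. The total variation distance to the rounded Normal distribution is an explicit multiple of the absolute skewness, up to $O(1/n)$. It is therefore $O(n^{-1/2})$, and this order is optimal. Under the customary normalization the rate is slower for $\frac23<\alpha<\frac32$, $\alpha\ne1$, and we identify it. The saddlepoint approximation has relative error $O(1/n)$ up to deviations proportional to $N$. We extend this to the large-deviations range, except in one case, in which we show the extension to be false.
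\end{abstract}

\maketitle

\section{Introduction}

In an infinite-server queue every job is taken into service on arrival. With Poisson input and constant rates, the number of jobs present has a Poisson distribution. The counts encountered in communication networks and in cell biology are often more variable than that. A common remedy is to let the rates depend on a Markovian \emph{background process}. There are two ways of doing so. In \MI{} all jobs present are served at the rate belonging to the current background state. In \MII{} a job keeps the rate belonging to the state in which it arrived.

The number of jobs in these models has a mixed Poisson distribution \cite{DAURIA}. Its moments can be computed recursively \cite{OP}, but the distribution itself is rarely explicit, so that one resorts to scaling. Blom, De Turck and Mandjes \cite{BTM} multiplied the arrival rates by $N$ and the transition rates of the background process by $N^\alpha$. They proved that the number of jobs, centered by its fluid limit and divided by $N^\gamma$ with $\gamma=\max\{1-\alpha/2,1/2\}$, is asymptotically Normal. This central limit theorem ({\sc clt}) gives no error bound, and it gives no information on point probabilities or tails.

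\vb

{\it Contribution.} Let $M$ be the number of jobs at time $t$, where $t=\infty$ stands for stationarity, and put $n=N^{\min\{\alpha,1\}}$. The first three results below hold for both models and all $\alpha>0$. They require no non-degeneracy or non-lattice condition beyond $M$ not being exactly Poisson, and the first requires none at all.

\begin{enumerate}[(i)]
\item The probabilities $\PP(M=k)$ have an Edgeworth expansion of every order in $n^{-1/2}$, with a remainder that is summable over $k$. Their saddlepoint approximation has \emph{relative} error $O(1/n)$ within $\delta\sqrt n$ standard deviations of the mean. The same is true for the vector of counts per job type in \MII{} (Theorem~\ref{main}).

\item If $G$ is the rounded Normal variable with the mean and variance of $M$, and $\kappa=O(n^{-1/2})$ is the skewness of $M$, then
\[ d_{\rm TV}(M,G)=\frac{1+4e^{-3/2}}{6\sqrt{2\pi}}\,|\kappa|+O(1/n).\]
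We compute the leading term of $\kappa$. When it does not vanish, no other Normal distribution achieves a better order (Theorem~\ref{opt}).

\item With the centering and normalization of \cite{BTM}, the Kolmogorov distance to the limit is $O(N^{-\chi(\alpha)})$, where
\begin{equation}\label{chi}
\chi(\alpha)=\begin{cases}\min\{\alpha/2,\,1-\alpha\},&\alpha<1,\\ 1/2,&\alpha=1,\\ \min\{1/2,\,\alpha-1\},&\alpha>1.\end{cases}
\end{equation}
This exponent is optimal for every $\alpha$ (Corollary~\ref{corN}).

\item In \MII{}, in stationary \MI{}, and in transient \MI{} with $\alpha>1$, the saddlepoint approximation remains valid in the large-deviations range (Theorem~\ref{LD}). In transient \MI{} with $\alpha<1$ it can be wrong there by an exponentially large factor (Proposition~\ref{counter}).
\end{enumerate}

The main obstacle is that in \MI{} the random Poisson parameter is a nonlinear functional of the background path, so that its moment generating function (mgf) is not a product of transfer matrices. We show that this mgf nevertheless has no zeros in a disc of radius proportional to $N^\alpha$. We control the remaining frequencies by moving jump epochs of the background process into the complex plane.

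\vb

{\it Relation to previous work.} The {\sc clt} of \cite{BTM} has been extended to functional limit theorems \cite{AND,FCLT} and to networks \cite{JAN}; these are weak convergence results. The closest quantitative result that we know of is due to Arapostathis, Pang and Zheng \cite{APZ}. For a general class of modulated birth--death processes they approximate stationary moments by those of a diffusion, with error of order $N^{-\min\{\alpha,1\}/2}$. For the present queue we obtain that order in total variation, also at finite times, together with lower bounds and all correction terms.

Spectral methods give Edgeworth expansions for \emph{additive} functionals of Markov chains \cite{KM}. Williams and Hafouta \cite{WH} recently obtained such expansions for locally stationary chains. Their setting is a discrete-time relative of the Poisson parameter of \MII{} on a finite horizon; it covers neither the queue length nor the nonlinear functional of \MI. Large deviations of the queue have been studied for $\alpha=0$ and $\alpha>1$ on a logarithmic scale \cite{TAIL}, and exactly for $\alpha=0$ \cite{REF}. Heemskerk and Mandjes \cite{HM} derived exact tail asymptotics, by means of Edgeworth-type estimates, for the analogous two-timescale model built from L\'evy processes. There the mgf is explicit, and the threshold $\frac32$ of \eqref{chi} appears as well.

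The passage from bounds on an mgf to local expansions is classical \cite{BR,CS,DAN,SS}. We carry it out in full, because we need uniformity in two scales and for nearly singular covariance matrices.

\vb

{\it Organization.} Section~\ref{model} describes the model. Section~\ref{outline} sets out the method and derives the expansions from three properties of the Poisson parameter, which are verified in Section~\ref{regular}. Section~\ref{results} contains the main results, and Section~\ref{large} deals with large deviations. Examples are given in Section~\ref{illus}, and Section~\ref{disc} concludes.

\section{Model description and preliminaries}\label{model}

\subsection{Model description, scaling}
Let $Q=(q_{ij})$ be an irreducible transition rate matrix on $\{1,\dots,d\}$, with invariant distribution $\pi$ and $q_i:=-q_{ii}$. The arrival rates $\lambda_i\ge0$ are not all zero, and the service rates $\mu_i$ are positive. In the scaled system the background process $J$ has rate matrix $\nu Q$, and jobs arrive at rate $N\lambda_{J(t)}$. The scaling of \cite{BTM} is $\nu=N^\alpha$, but we treat $N,\nu\ge1$ as separate parameters and put
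\[ n:=\min\{N,\nu\}.\]
The system is empty at time $0$, and $J(0)$ has an arbitrary distribution.

To handle both models at once, we divide the jobs into classes. While $J$ is in state $j$, jobs of class $\ell$ arrive at rate $N\lambda_{\ell j}$, and each of them leaves at rate $\mu_{\ell j}$.
\begin{itemize}
\item \MI{} has a single class, with $\lambda_{1j}=\lambda_j$ and $\mu_{1j}=\mu_j$.
\item \MII{} has a class for each state $\ell$ with $\lambda_\ell>0$, with $\lambda_{\ell j}=\lambda_\ell1_{\{j=\ell\}}$ and $\mu_{\ell j}=\mu_\ell$.
\end{itemize}
By the marking theorem for Poisson processes (cf.\ \cite{DAURIA}), given $J$ the class counts at time $t$ are independent Poisson variables with means $NX_\ell(t)$, where
\begin{equation}\label{ode} X_\ell'(t)=\lambda_{\ell,J(t)}-\mu_{\ell,J(t)}X_\ell(t),\qquad X_\ell(0)=0.\end{equation}
The vector $X(t)$ is uniformly bounded. As $t\to\infty$ it converges in distribution to its stationary version $X(\infty)$.

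We let $M\in\mathbb Z^m$ denote any of the following three objects at time $t\in(0,\infty]$: the number of jobs in \MI{}, the number of jobs in \MII{} (in both cases $m=1$), or the vector of class counts in \MII. Accordingly we put $Y:=\sum_\ell X_\ell(t)$ or $Y:=X(t)$. Given $Y$, the coordinates of $M$ are then independent and Poisson with means $NY_\ell$. For $a\in\mathbb R^m$ we have $a\cdot Y=\sum_\ell a_\ell X_\ell(t)$, where $a_\ell:=a$ if $m=1$.

\subsection{Preliminaries on deviation matrices, additional notation}
Let $\mathbf 1$ be the all-ones vector and $\Pi:=\mathbf 1\pi\T$. The deviation matrix $D:=\int_0^\infty(e^{Qs}-\Pi)\dd s$ satisfies $QD=\Pi-I$, $D\mathbf 1=0$ and $\pi\T D=0$. The time-reversed chain has rate matrix $\tilde Q$, with $\tilde q_{ij}=\pi_jq_{ji}/\pi_i$.

For small $f\in\mathbb C^d$, let $H(f)$ be the eigenvalue of $Q+\diag f$ near $0$. It is analytic in $f$, and $\tilde Q+\diag f$ has the same eigenvalue. With $\bar F:=\diag f-(\pi\T f)I$, expanding the eigenvalue equation gives
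\begin{gather*} H(f)=\pi\T f+H_2(f)+H_3(f)+O(|f|^4),\\ H_2(f):=\pi\T\bar FDf,\qquad H_3(f):=\pi\T\bar FD\bar FDf.\end{gather*}
For real $f$ we have $H_2(f)=\frac12\sum_{i\ne j}\pi_iq_{ij}([Df]_i-[Df]_j)^2$. This is positive unless $f$ is a multiple of $\mathbf 1$.

We write $\osc f:=\max_{i,j}|f_i-f_j|$ and $\|f\|:=\max_i|f_i|$. Further, $|\cdot|$ is the Euclidean norm, and $z\cdot y:=\sum z_\ell y_\ell$, also for complex vectors. The standard Normal density on $\mathbb R^m$ is $\phi$, and $\Phi$ is the standard Normal distribution function.

\subsection{Explicit expressions for the first three cumulants}
Put $\bar\lambda_\ell:=\sum_j\pi_j\lambda_{\ell j}$ and $\bar\mu_\ell:=\sum_j\pi_j\mu_{\ell j}$, and let $\vr_\ell(t):=(\bar\lambda_\ell/\bar\mu_\ell)(1-e^{-\bar\mu_\ell t})$. For $a\in\mathbb R^m$ define $\Gamma(s)\in\mathbb R^d$ and the symmetric matrix $V=V(t)$ by
\begin{equation}\label{V}
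\Gamma_j(s):=\sum_\ell a_\ell e^{-\bar\mu_\ell s}\big(\lambda_{\ell j}-\mu_{\ell j}\vr_\ell(t-s)\big),\qquad a\T Va:=2\int_0^tH_2(\Gamma(s))\dd s.
\end{equation}
For $m=1$ we write $\vr:=\sum_\ell\vr_\ell(t)$ and $v:=V$. These are the fluid limit and the modulation variance of \cite{BTM}. We need one more coefficient, $\tau=\tau(t)$. In \MII,
\begin{equation}\label{tauII}\tau(t):=6\int_0^tH_3\big((\lambda_je^{-\mu_js})_{j=1}^d\big)\dd s.\end{equation}
In \MI{}, with $b(t):=\lambda-\vr(t)\mu\in\mathbb R^d$, it solves $\tau(0)=0$ and
\begin{equation}\label{tauI}
\tau'=-3(\pi\T\mu)\tau+6H_3(b)-6v\,\pi\T\big(\diag(b)D\mu+\diag(\mu)Db\big),
\end{equation}
and $\tau(\infty)$ is its limit. Lemma~\ref{cum} will show that the first three cumulants of $Y$ are approximately $\vr$, $v/\nu$ and $\tau/\nu^2$.

The matrix $V$ may be singular. The next lemma shows that $Y$ does not fluctuate at all in the singular directions. We call \MI{} \emph{proportional} if $\lambda_j/\mu_j$ does not depend on $j$.

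\begin{lem}\label{degen}
Let $P$ be the orthogonal projection onto the range of $V(t)$. Then $(I-P)Y$ is deterministic. The projection is the same for all $t\in(0,\infty]$, except that in the proportional case it vanishes at $t=\infty$.
\end{lem}

\begin{proof}
We have $Va=0$ if and only if $\Gamma_j(s)$ is independent of $j$ for all $s\in(0,t)$. In \MII{} this means that $a_j\lambda_je^{-\mu_js}$ is independent of $j$. By analyticity this condition does not involve $t$, and it makes the integrand of $a\cdot Y=\int_0^ta_{J(s)}\lambda_{J(s)}e^{-\mu_{J(s)}(t-s)}\dd s$ deterministic (for $t=\infty$, pass to the limit).

In \MI{} with $a\neq0$, it means that $\lambda_j-\vr(t-s)\mu_j$ is independent of $j$. For finite $t$, as $\vr$ is strictly increasing, this says that both $\lambda_j$ and $\mu_j$ are independent of $j$. For $t=\infty$, averaging over $\pi$ shows that it says $\lambda_j=\vr(\infty)\mu_j$ for all $j$. In either case $Y$ is deterministic by \eqref{ode}.
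\end{proof}

We fix $t_0\in(0,1)$ and let $t$ range over the compact set $\mathcal T:=[t_0,\infty]$. In the proportional case we take $\mathcal T:=[t_0,1/t_0]$ instead; the stationary $M$ is then exactly Poisson, and is covered by Proposition~\ref{gen} with $P=0$. Thus $P$ is constant on $\mathcal T$. The letters $c,C$ denote positive constants, which may change from line to line. Like the constants in $O(\cdot)$, they depend only on $Q,\lambda,\mu,t_0$ unless indicated otherwise.

\section{Outline of the proofs}\label{outline}

The proofs consist of the following steps.
\begin{enumerate}[(a)]
\item Derive a differential equation for the mgf of $Y$, and show that this mgf has no zeros in a ball of radius $c\nu$.
\item Extract the cumulants of $Y$ from the same equation.
\item Show that the mgf is exponentially small at frequencies of order $\nu$ and beyond.
\item Transfer these properties to the centered and normalized mgf of $M$.
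\item Apply Fourier inversion along a shifted contour.
\end{enumerate}
Steps (d) and (e) use only the mixed Poisson structure, and we begin with them. In this section $Y$ is any random vector in $[0,\infty)^m$, and given $Y$ the coordinates of $M$ are independent and Poisson with means $NY_\ell$.

\subsection{Regular Poisson parameters}
We call $Y$ \emph{regular} if there is an orthogonal projection $P$ such that $(I-P)Y$ is deterministic and the following conditions hold.
\begin{itemize}
\item[(R1)] $|Y|\le C$, $\E Y_\ell\ge c$ for all $\ell$, and $\Var(a\cdot Y)\ge c|Pa|^2/\nu$ for all $a\in\mathbb R^m$.
\item[(R2)] $\E e^{z\cdot Y}\ne0$ for all $z\in\mathbb C^m$ with $|z|\le c\nu$.
\item[(R3)] For each $\ve\in(0,1)$ there are $c_\ve,C_\ve>0$ such that
\[|\E e^{z\cdot Y}|\le C_\ve\exp(C|\re z|-c_\ve\nu)\qquad\text{whenever }|P\im z|\ge\ve\nu.\]
\end{itemize}
All constants in this section depend only on $m$ and on the constants in these conditions.

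On the ball in (R2), $\log\E e^{z\cdot(Y-\E Y)}$ is analytic, with real part at most $C\nu$. The Borel--Carath\'eodory inequality, applied on complex lines through $0$, bounds its modulus by $C\nu$ on the ball of half the radius. The function vanishes to second order at $0$ and depends on $Pz$ only. Hence Schwarz's lemma, followed by the Chernoff bound, gives
\begin{gather}
\big|\log\E e^{z\cdot(Y-\E Y)}\big|\le C|Pz|^2/\nu\qquad\text{for }|Pz|\le c\nu,\label{quad}\\
\PP(|Y-\E Y|\ge\eta)\le Ce^{-c_\eta\nu}\qquad\text{for each }\eta>0.\label{conc}
\end{gather}
The covariance matrix of $M$ is $\Sigma=N\diag(\E Y)+N^2\operatorname{\mathbb{C}ov}Y$. By (R1) and \eqref{quad},
\begin{equation}\label{Sig} a\T\Sigma a\asymp N|a|^2+N^2|Pa|^2/\nu,\end{equation}
where $\asymp$ means that the ratio lies between two positive constants.

\subsection{The centered and normalized mgf}
Define $W:=\Sigma^{-1/2}(M-\E M)$ and $L(\zeta):=\log\E e^{\zeta\cdot W}$. Let $\Omega:=\Sigma^{1/2}[-\pi,\pi]^m$, where $\pi$ is here the usual constant.

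\begin{lem}\label{mgf}
Let $Y$ be regular.
\begin{enumerate}[(1)]
\item There is $\delta_1>0$ such that $L$ is analytic, with $|L(\zeta)|\le C|\zeta|^2$, for $|\zeta|\le\delta_1\sqrt n$.
\item For each $\ve\in(0,1)$ there are $\delta_2,c_\ve,C_\ve>0$ such that $|\E e^{(h+\ii\omega)\cdot W}|\le C_\ve e^{-c_\ve n}$ for all real $h$ with $|h|\le\delta_2\sqrt n$ and all $\omega\in\Omega$ with $|\omega|\ge\ve\sqrt n$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\vt:=\Sigma^{-1/2}\zeta$ and $z_\ell:=N(e^{\vt_\ell}-1)$. Then
\begin{equation}\label{fact}\E e^{\zeta\cdot W}=e^{(z-N\vt)\cdot\E Y}\,\E e^{Pz\cdot(Y-\E Y)}.\end{equation}
By \eqref{Sig}, $N|\vt|^2\le C|\zeta|^2$ and $N|P\vt|\le C\sqrt n|\zeta|$. Hence
\begin{equation}\label{zb}|z-N\vt|\le C|\zeta|^2,\qquad|Pz|\le C\sqrt n|\zeta|\qquad\text{for }|\zeta|\le\sqrt n.\end{equation}
Claim (1) follows from \eqref{quad}, \eqref{fact} and \eqref{zb}.

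For (2), take $\zeta=h+\ii\omega$, and write $\vt=\vt^0+\ii\xi$ with $\xi\in[-\pi,\pi]^m$. Let $z^0$ be the value of $z$ at $\omega=0$. We choose a small $\eta>0$ depending on $\ve$, and then $\delta_2\le\eta$ depending on $\eta$.

Suppose first that $N|\xi|^2\ge\eta n$. We have $\re z_\ell\le z^0_\ell-cN\xi_\ell^2$, while \eqref{zb} gives $z^0\cdot Y-N\vt^0\cdot\E Y\le C\delta_2n$. Using (R1) and \eqref{conc},
\[|\E e^{\zeta\cdot W}|\le e^{C\delta_2n}\,\E\exp\Big(-cN\sum_\ell\xi_\ell^2Y_\ell\Big)\le e^{C\delta_2n}\big(e^{-c\eta n}+Ce^{-c\nu}\big).\]
This suffices if $\delta_2$ is small enough.

Suppose next that $N|\xi|^2<\eta n$. By \eqref{Sig},
\[\ve^2n\le|\omega|^2\le C\big(N|\xi|^2+N^2|P\xi|^2/\nu\big).\]
For small $\eta$ this is impossible if $N\le\nu$. Hence $n=\nu$, and $N|P\xi|\ge c\ve\nu$. Moreover $|z-N\vt|\le CN|\vt|^2\le C\eta\nu$. For small $\eta$ it follows that $|P\im z|\ge c\ve\nu/2$ and $|P\re z|\le C\eta\nu$. Now \eqref{fact} and (R3) give the bound $C_\ve\exp(C\eta\nu-c_\ve\nu)$, which suffices if $\eta$ is small enough.
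\end{proof}

\subsection{Inversion}
Let $L_p$ be the homogeneous part of degree $p$ in the Taylor series of $L$. Thus $L_2(\zeta)=\zeta\cdot\zeta/2$ and $L_3(\zeta)=\E(\zeta\cdot W)^3/6$. By Lemma~\ref{mgf} and Cauchy's estimates, the derivatives of $L$ of order $p$ are $O(n^{1-p/2})$ for $|\zeta|\le\delta_1\sqrt n/2$. Define polynomials $B_p$ and the Edgeworth densities $e_r$ by
\[A(u):=\exp\Big(\sum_{p\ge3}u^{p-2}L_p(\zeta)\Big)=\sum_{p\ge0}u^pB_p(\zeta),\qquad e_r:=\sum_{p=0}^rB_p(-\nabla)\phi.\]
The coefficients of $B_p$ are $O(n^{-p/2})$, and $e_0=\phi$.

The function $K(\vt):=\log\E e^{\vt\cdot M}$ is strictly convex on $\mathbb R^m$. If $\nabla K(\vt)=k$ has a solution, the \emph{saddlepoint approximation} of $\PP(M=k)$ is
\[\hat p(k):=\frac{e^{K(\vt)-\vt\cdot k}}{\sqrt{(2\pi)^m\det\nabla^2K(\vt)}}.\]
For $k\in\mathbb Z^m$ we write $x=x_k:=\Sigma^{-1/2}(k-\E M)$.

\begin{prop}\label{gen}
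Let $Y$ be regular. There are positive constants $n_0,\delta,C_0,C_1,\dots$ such that the following holds if $n\ge\max\{n_0,(\log N)^2\}$. For all $r\ge0$ and $k\in\mathbb Z^m$,
\begin{equation}\label{edge}\big|\sqrt{\det\Sigma}\;\PP(M=k)-e_r(x)\big|\le C_r\,n^{-(r+1)/2}e^{-|x|}.\end{equation}
For all $k\in\mathbb Z^m$ with $|x|\le\delta\sqrt n$, the saddlepoint exists, and
\begin{gather}
\PP(M=k)=\hat p(k)\big(1+O(1/n)\big),\label{saddle}\\
\log\frac{\sqrt{\det\Sigma}\;\PP(M=k)}{\phi(x)}=L_3(x)+O\Big(\frac{|x|}{\sqrt n}+\frac{1+|x|^4}{n}\Big).\label{cramer}
\end{gather}
\end{prop}

\begin{proof}
For every real $h$, and with $\zeta=h+\ii\omega$, Fourier inversion gives
\begin{equation}\label{inv}\sqrt{\det\Sigma}\;\PP(M=k)=(2\pi)^{-m}\int_\Omega\E e^{\zeta\cdot W}e^{-\zeta\cdot x}\,\dd\omega.\end{equation}
Fix a small $\ve>0$. By \eqref{Sig}, $\Omega$ contains the ball $|\omega|\le\ve\sqrt n$ and has volume at most $CN^m\le Ce^{m\sqrt n}$. So by Lemma~\ref{mgf}, for $|h|\le\delta_2\sqrt n$ the part of $\Omega$ outside this ball contributes $O(e^{-h\cdot x-cn})$.

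To prove \eqref{edge}, choose $h$ with $|h|=1$ and $h\cdot x=|x|$, and let $|\omega|\le\ve\sqrt n$. For $|u\zeta|\le\delta_1\sqrt n/2$, the exponent in $A(u)$ has modulus at most $C|u||\zeta|^3/\sqrt n$. We bound $A^{(r+1)}$ on $[0,1]$ by Cauchy's estimate on discs of radius $\ve\sqrt n(1+|\zeta|)^{-3}$. Since $C|\zeta|^3/\sqrt n\le C+|\omega|^2/4$ for small $\ve$, Taylor's formula for $A(1)$ yields
\[\Big|e^{L(\zeta)}-e^{\zeta\cdot\zeta/2}\sum_{p=0}^rB_p(\zeta)\Big|\le C_r\,n^{-(r+1)/2}(1+|\omega|)^{3r+3}e^{-|\omega|^2/4}.\]
On the other hand,
\[e_r(x)=(2\pi)^{-m}\int_{\mathbb R^m}e^{\zeta\cdot\zeta/2}\sum_{p=0}^rB_p(\zeta)\,e^{-\zeta\cdot x}\,\dd\omega,\]
and here too the region $|\omega|>\ve\sqrt n$ contributes $O(e^{-|x|-cn})$. Subtracting from \eqref{inv} proves \eqref{edge}.

Now let $|x|\le\delta\sqrt n$, with $2\delta\le\min\{\ve,\delta_2\}$. Since $\nabla^2L(h)=I+O(|h|/\sqrt n)$, the map $h\mapsto x+h-\nabla L(h)$ is a contraction of the real ball $|h|\le2|x|$. Its fixed point satisfies $\nabla L(h)=x$, so that $\vt=\Sigma^{-1/2}h$ is the saddlepoint. For this $h$ and $|\omega|\le\ve\sqrt n$,
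\[L(\zeta)-\zeta\cdot x=L(h)-h\cdot x-\tfrac12\omega\T\nabla^2L(h)\,\omega+\ii R(\omega)+O(|\omega|^4/n),\]
where $R$ is a real cubic form with $R(\omega)=O(|\omega|^3/\sqrt n)$. For small $\ve$ we have $\nabla^2L(h)\ge\frac34I$, and
\[e^{\ii R(\omega)+O(|\omega|^4/n)}=1+\ii R(\omega)+O\big(n^{-1}(|\omega|^4+|\omega|^6)e^{|\omega|^2/8}\big).\]
The odd term integrates to zero. The contribution of $|\omega|>\ve\sqrt n$ is negligible, because $L(h)\ge0$ by Jensen's inequality. Hence \eqref{inv} equals
\[(2\pi)^{-m/2}\big(\det\nabla^2L(h)\big)^{-1/2}e^{L(h)-h\cdot x}\big(1+O(1/n)\big),\]
which is \eqref{saddle}. Finally, $h=x+O(|x|^2/\sqrt n)$. This gives $L(h)-h\cdot x=-|x|^2/2+L_3(x)+O(|x|^4/n)$, and \eqref{cramer} follows.
\end{proof}

\section{Regularity in Models {\sc i} and {\sc ii}}\label{regular}

We return to the queue, and carry out steps (a)--(c).

\subsection{Differential equations for the mgf}
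The equation below is the counterpart, for the Poisson parameter, of the generating function equations of \cite{BTM}. We take logarithms and expand in powers of $\theta$. The service term multiplies a coefficient of degree $b$ by a factor of order $b$, but it also damps that coefficient at a rate of order $b$. These two effects cancel in \eqref{key}.

\begin{lem}\label{zero}
There is $\delta_0>0$ such that $\E e^{\nu\theta\cdot X(t)}\ne0$ for all complex $\theta$ with $\|\theta\|\le\delta_0$, all $t\in[0,\infty]$, all $\nu$, and every distribution of $J(0)$.
\end{lem}

\begin{proof}
Let $t<\infty$, and assume first that $J(0)$ has distribution $\pi$. Fix a state $i_0$, introduce an extra variable $\theta_0$, and put
\[g_j:=\E\Big(\exp\big(\theta_01_{\{J(0)=i_0\}}+\nu\theta\cdot X(t)\big)\,\Big|\,J(t)=j\Big).\]
This is an entire function of $(\theta_0,\theta)$. Write $\partial_\ell:=\partial/\partial\theta_\ell$, where $\ell\ge1$ runs over the classes. By \eqref{ode} and the forward equation of $J$,
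\begin{equation}\label{pde}\partial_tg_j=\nu[\tilde Qg]_j+\sum_\ell\theta_\ell\big(\nu\lambda_{\ell j}g_j-\mu_{\ell j}\partial_\ell g_j\big).\end{equation}
Near the origin, expand $w_j:=\log g_j$ as a power series in $(\theta_0,\theta)$. For a multi-index $\beta=(\beta_0,\beta_1,\dots)\ne0$, let $w_\beta(t)\in\mathbb R^d$ be the vector of coefficients. Then \eqref{pde} becomes
\begin{equation}\label{coef}w_\beta'=(\nu\tilde Q-\mathcal M_\beta)w_\beta+\nu F_\beta,\qquad\mathcal M_\beta:=\diag\Big(\sum_{\ell\ge1}\beta_\ell\mu_{\ell j}\Big)_{j=1}^d.\end{equation}
Here $[F_\beta]_j$ is the corresponding coefficient of
\[\sum_\ell\theta_\ell\lambda_{\ell j}+\sum_{i\ne j}\tilde q_{ji}\big(e^{w_i-w_j}-1-(w_i-w_j)\big).\]
It involves only coefficients $w_{\beta'}$ of lower total degree. At $t=0$ we have $w_j=\theta_01_{\{j=i_0\}}$.

Put $b:=\sum_{\ell\ge1}\beta_\ell$, so that the diagonal entries of $\mathcal M_\beta$ lie between $b\mu_-$ and $b\mu_+$, where $\mu_-:=\min\mu_j$ and $\mu_+:=\max\mu_j$. By the Feynman--Kac formula, $e^{s(\nu\tilde Q-\mathcal M_\beta)}$ is the semigroup of the reversed chain, discounted at the rates $\mathcal M_\beta$. Run two copies of this chain from different states, independently until they meet at time $T$, and together afterwards. Then $\E T\le C/\nu$. On the event $\{T\le s\}$, the two discount factors at time $s$ differ by at most $b\mu_+Te^{-b\mu_-s}$. Therefore the two entries of $e^{s(\nu\tilde Q-\mathcal M_\beta)}f$ differ by at most $\|f\|\big(2\,\PP(T>s)+b\mu_+e^{-b\mu_-s}\,\E T\big)$. Summing over pairs of states and integrating,
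\begin{equation}\label{key}\int_0^\infty\sup_{\|f\|\le1}\osc\big(e^{s(\nu\tilde Q-\mathcal M_\beta)}f\big)\dd s\le\frac C\nu,\end{equation}
with $C$ \emph{independent of} $\beta$.

Define $O_p:=\sum_{1\le|\beta|\le p}\rho^{|\beta|}\sup_t\osc w_\beta(t)$, where $|\beta|$ is the total degree and $\rho>0$. The definition of $F_\beta$ gives
\begin{equation}\label{Fb}\sum_{|\beta|\le p+1}\rho^{|\beta|}\sup_t\|F_\beta(t)\|\le C\big(\rho+e^{O_p}-1-O_p\big).\end{equation}
Variation of constants in \eqref{coef}, together with \eqref{key}, then yields
\[O_{p+1}\le C'\big(\rho+e^{O_p}-1-O_p\big),\qquad O_0=0,\]
for a constant $C'\ge1$. Take $\rho=1/(2C')^2$. As $e^y-1-y\le y^2$ on $[0,1]$, induction gives $O_p\le2C'\rho\le1$ for all $p$.

By \eqref{coef} we also have $\|w_\beta(t)\|\le\|w_\beta(0)\|+\nu t\sup_s\|F_\beta(s)\|$. So by \eqref{Fb} the series for $w_j$ converges on the polydisc of radius $\rho$. On that polydisc $g_j=e^{w_j}$ and $\osc w\le1$. Consequently
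\[\sum_j\pi_jg_j=e^{w_1}\sum_j\pi_je^{w_j-w_1}\ne0,\]
because each term of the last sum has positive real part.

We now remove the assumption on $J(0)$. Let $g(\theta):=\E e^{\nu\theta\cdot X(t)}$ for the initial distribution $\pi$, and let $g^{(i_0)}(\theta)$ be the same mgf given $J(0)=i_0$. We have shown that
\[g+(e^{\theta_0}-1)\pi_{i_0}g^{(i_0)}\ne0\qquad\text{for }|\theta_0|<\rho,\ \|\theta\|<\rho.\]
The values of $e^{\theta_0}-1$ cover the open disc of radius $\rho/2$ around $0$, so $|g^{(i_0)}/g|\le2/(\rho\pi_{i_0})$. This ratio equals $1$ at $\theta=0$. By Schwarz's lemma there is thus a smaller polydisc on which
\begin{equation}\label{init}|g^{(i_0)}/g-1|\le\tfrac12\qquad\text{for all }i_0.\end{equation}
The bound is inherited by mixtures over $i_0$, which proves the claim for finite $t$. For $t=\infty$ apply Hurwitz's theorem, and decrease $\delta_0$.
\end{proof}

\subsection{Behavior of the cumulants}

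\begin{lem}\label{cum}
Uniformly in $t\in[0,\infty]$ and in the distribution of $J(0)$,
\[\E X_\ell(t)=\vr_\ell(t)+O(\nu^{-1}),\qquad\operatorname{\mathbb{C}ov}Y=V/\nu+O(\nu^{-2}).\]
For $m=1$, in addition, $\E(Y-\E Y)^3=\tau/\nu^2+O(\nu^{-3})$.
\end{lem}

\begin{proof}
Put $S(t,\theta):=\nu^{-1}\log\E e^{\nu\theta\cdot X(t)}$. By \eqref{init}, a change of initial distribution alters $S$ by $O(1/\nu)$. We may therefore let $J$ be stationary. It suffices to prove uniform bounds for finite $t$. All estimates below hold on a fixed polydisc in $\theta$, which we shrink finitely many times, so that Cauchy's estimates apply to $\theta$-derivatives.

By Lemma~\ref{zero} and the Borel--Carath\'eodory inequality, $S=O(1)$. Set $\theta_0=0$ and $u_j:=g_je^{-\nu S}$. Then $\pi\T u=1$, and $u=O(1)$ because $\osc w\le1$. Also $u=\mathbf 1$ at $\theta=0$. Equation \eqref{pde} reads
\begin{equation}\label{ueq}
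u\,\partial_tS+\nu^{-1}\partial_tu=(\tilde Q+\diag f)u+O(1/\nu),
\end{equation}
where $f=f[S]$ is given by $f_j:=\sum_\ell\theta_\ell(\lambda_{\ell j}-\mu_{\ell j}\partial_\ell S)$. Premultiplying by $\pi\T$ shows that $\partial_tS=O(1)$, and hence $\partial_tf=O(1)$.

Let $\psi\T$ be the left eigenvector of $\tilde Q+\diag f$ for the eigenvalue $H(f)$, normalized by $\psi\T\mathbf 1=1$. It is analytic in $f$, so $\partial_t\psi=O(1)$, and $\psi\T u$ is close to $1$. Premultiply \eqref{ueq} by $\psi\T$ and divide by $\psi\T u$. For $\tilde S:=S+\nu^{-1}\log(\psi\T u)=S+O(1/\nu)$ we obtain
\[\partial_t\tilde S=H(f[\tilde S])+O(1/\nu),\qquad\tilde S(0,\theta)=O(1/\nu).\]
The Taylor coefficient of $\theta^\beta$ thus satisfies
\[\tilde S_\beta'=-\Big(\sum_\ell\beta_\ell\bar\mu_\ell\Big)\tilde S_\beta+(\text{a polynomial in coefficients of lower degree})+O(1/\nu).\]
This system is triangular and its diagonal is negative. By induction on $|\beta|$ we get $S_\beta=S^\star_\beta+O(1/\nu)$ uniformly in $t$, where $S^\star$ is the formal power series solving
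\[\partial_tS^\star=H(f[S^\star]),\qquad S^\star(0,\theta)=0.\]

It remains to read off the coefficients. The terms of degree one give $\vr_\ell'=\bar\lambda_\ell-\bar\mu_\ell\vr_\ell$. The part $S^\star_2$ of degree two solves
\[\partial_tS_2^\star+\sum_\ell\bar\mu_\ell\theta_\ell\partial_\ell S_2^\star=H_2\Big(\Big(\sum_\ell\theta_\ell(\lambda_{\ell j}-\mu_{\ell j}\vr_\ell(t))\Big)_{j=1}^d\Big),\]
which integrates to \eqref{V}. In \MI{}, substituting $S^\star=\vr\theta+v\theta^2/2+\tau\theta^3/6+\cdots$ gives \eqref{tauI}. In \MII{} the service term in $f_j$ does not depend on $j$. Hence $S^\star=\int_0^tH((\theta_j\lambda_je^{-\mu_js})_j)\dd s$, which gives \eqref{tauII}.
\end{proof}

\subsection{High frequencies}

\begin{lem}\label{high}
Condition {\rm(R3)} holds uniformly in $t\in\mathcal T$, with $P$ as in Lemma~\ref{degen}.
\end{lem}

\begin{proof}
The bound is preserved under limits in distribution, so we take $t$ finite. We may assume that $\nu$ is large. By Lemma~\ref{degen}, $(I-P)\im z$ contributes only a factor of modulus one. So let $\im z=\upsilon a$, with $a=Pa$, $|a|=1$ and $\upsilon\ge\ve\nu$.

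\emph{Step 1: a time interval in which jumps matter.} Since $a\T Va>0$, the vector $\Gamma(s)$ is not always a multiple of $\mathbf 1$. By analyticity in $s$ and irreducibility, there are $s_1\in[t_0/4,t_0/2]$ and states $i\ne j$ with $q_{ij}>0$ and $\Gamma_i(s_1)\ne\Gamma_j(s_1)$. By compactness in $(t,a)$, they can be chosen with $|\Gamma_i(s_1)-\Gamma_j(s_1)|\ge c$. Replacing $z$ by $\bar z$ if necessary, we assume that this difference is positive.

If the path of $J$ jumps from $i$ to $j$ at time $s$, then by \eqref{ode} the derivative of $a\cdot Y$ with respect to this jump epoch is
\[\Delta(s)=\sum_\ell a_\ell\exp\Big(-\int_s^t\mu_{\ell,J(s')}\dd s'\Big)\big(\lambda_{\ell i}-\lambda_{\ell j}-(\mu_{\ell i}-\mu_{\ell j})X_\ell(s)\big).\]
Put $s_0:=t-s_1$. For a small constant $\eta_0\le t_0/4$, define
\[\mathcal I:=[s_0,s_0+\eta_0],\qquad\mathcal E:=\big\{\max\nolimits_\ell|X_\ell(s_0)-\vr_\ell(s_0)|\le\eta_0\big\}.\]
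For every path in $\mathcal E$ and every $s\in\mathcal I$, the quantity $\Delta(s)$ equals $\Gamma_i(s_1)-\Gamma_j(s_1)+O(\eta_0)$, up to a factor in $[c,C]$ in the case of \MI. We fix $\eta_0$ so that $\Delta\ge c$ there. Inequality \eqref{conc} uses only boundedness and (R2). Lemmas~\ref{zero} and~\ref{cum} therefore give $\PP(\mathcal E^{\rm c})\le Ce^{-c\nu}$.

\emph{Step 2: independent jump epochs.} Place $\lfloor\eta_0\nu\rfloor$ consecutive cells of length $1/\nu$ in $\mathcal I$. Call a cell \emph{good} if $J$ starts it in $i$ and makes exactly one jump in it, to $j$. Every second cell is good with probability at least $c$, conditionally on the path up to the start of the preceding cell. By comparison with a binomial variable, the number $\mathcal N\le\nu$ of good cells is at least $c\nu$, except with probability $Ce^{-c\nu}$.

Condition on the set of good cells and on the path outside them; this determines whether $\mathcal E$ occurs. By the Markov property, the relative positions $y_1,\dots,y_{\mathcal N}\in[0,1]$ of the jumps are then independent, with density $\varphi(y)$ proportional to $e^{(q_j-q_i)y}$.

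Across the $p$-th good cell, the vector $(X_\ell,1)\T$ is multiplied by
\[e^{(1-y_p)A_{\ell j}/\nu}\,e^{y_pA_{\ell i}/\nu},\qquad A_{\ell j}:=\begin{pmatrix}-\mu_{\ell j}&\lambda_{\ell j}\\0&0\end{pmatrix}.\]
Hence $Y$ is an entire function of $y=(y_1,\dots,y_{\mathcal N})$. Suppose that $\re y_p\in[0,1]$ and $|\im y_p|\le1$ for all $p$. Then the norms of all factors between the times $s_0$ and $t$ have a bounded product, and each derivative contributes a factor $O(1/\nu)$. So $Y=O(1)$, and all second derivatives of $Y$ are $O(\nu^{-2})$.

\emph{Step 3: shifting the contour.} Assume that $\mathcal E$ occurs. Write the conditional expectation of $e^{z\cdot Y}$ as an integral over $y$. In each variable, deform $[0,1]$ into the curve $y_p+\ii\eta b_p$, where $b_p:=y_p(1-y_p)$ and $\eta>0$ is small. Since $\sum_pb_p\le\nu$, Taylor's formula and Step~1 give, on the new contour,
\[\im(a\cdot Y)\ge\frac{c\eta}\nu\sum_pb_p-\frac{C\eta^2}{\nu^2}\Big(\sum_pb_p\Big)^2\ge\frac{c\eta}{2\nu}\sum_pb_p.\]
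Thus $|e^{z\cdot Y}|\le\exp(C|\re z|-c\eta\ve\sum_pb_p)$. The deformation does not change $|\varphi|$, and each Jacobian has modulus at most $1+\eta^2$. The conditional expectation therefore has modulus at most
\[e^{C|\re z|}\Big((1+\eta^2)\int_0^1e^{-c\eta\ve y(1-y)}\varphi(y)\dd y\Big)^{\mathcal N}\le e^{C|\re z|}\big((1+\eta^2)(1-c\eta\ve)\big)^{\mathcal N}.\]
If $\eta$ is a sufficiently small multiple of $\ve$, this is at most $e^{C|\re z|-c\ve^2\mathcal N}$. The exceptional events of Steps~1 and~2 add at most $Ce^{C|\re z|-c\nu}$.
\end{proof}

\section{Results for Models {\sc i} and {\sc ii}}\label{results}

\subsection{Local limit theorem}
Let $G$ be obtained by rounding each coordinate of a Normal vector with mean $\E M$ and covariance matrix $\Sigma$ to the nearest integer. We can now state the main result. Its condition on $n$ holds for $\nu=N^\alpha$, with any $\alpha>0$, once $N$ is large.

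\begin{thm}\label{main}
Let $M$ be the number of jobs in Model {\sc i} or {\sc ii}, or the vector of class counts in Model {\sc ii}. There are positive constants $n_0,\delta,C_0,C_1,\dots$, depending only on $Q,\lambda,\mu,t_0$, with the following property. For all $t\in\mathcal T$, every distribution of $J(0)$, and all $N,\nu$ with $n\ge\max\{n_0,(\log N)^2\}$, the expansion \eqref{edge} holds for all $k$ and $r$, and \eqref{saddle} and \eqref{cramer} hold for $|x_k|\le\delta\sqrt n$. Moreover,
\begin{equation}\label{tv}
\sum_{k\in\mathbb Z^m}\Big|\PP(M=k)-\frac{e_r(x_k)}{\sqrt{\det\Sigma}}\Big|\le C_r\,n^{-(r+1)/2},\qquad d_{\rm TV}(M,G)\le C_0\,n^{-1/2}.
\end{equation}
\end{thm}

\begin{proof}
On the compact set $\mathcal T$ the matrix $V$ is continuous and has constant range, so $a\T Va\ge c|Pa|^2$. For large $\nu$, Lemmas~\ref{degen} and~\ref{cum} now give (R1). Lemmas~\ref{zero} and~\ref{high} give (R2) and (R3). Hence Proposition~\ref{gen} applies.

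The cells $x_k+\Sigma^{-1/2}[-\frac12,\frac12]^m$ tile $\mathbb R^m$. They have volume $(\det\Sigma)^{-1/2}$ and diameter $O(N^{-1/2})$. Therefore $\sum_ke^{-|x_k|}\le C\sqrt{\det\Sigma}$. By the symmetry of the cells,
\begin{equation}\label{round}\sqrt{\det\Sigma}\;\PP(G=k)=\phi(x_k)+O(e^{-|x_k|}/N).\end{equation}
Summing \eqref{edge} and \eqref{round} over $k$ gives \eqref{tv}, after enlarging the constants.
\end{proof}

\subsection{Optimality}
From now on $m=1$. If $v=0$ then $M$ is exactly Poisson by Lemma~\ref{degen}, so in this subsection we assume $v>0$. Write $\sigma^2:=\Var M$ and $\kappa:=\E W^3$. By \eqref{Sig}, $\sigma\asymp N/\sqrt n$. The window in Theorem~\ref{main} thus contains all $k$ with $|k-\E M|\le cN$.

\begin{thm}\label{opt}
Under the conditions of Theorem~\ref{main}, with $m=1$ and $v>0$,
\begin{gather}
d_{\rm TV}(M,G)=\frac{1+4e^{-3/2}}{6\sqrt{2\pi}}\,|\kappa|+O(1/n),\label{tvexact}\\
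\kappa=\frac{N\vr+3N^2v/\nu+N^3\tau/\nu^2}{(N\vr+N^2v/\nu)^{3/2}}+O(n^{-3/2}).\label{skew}
\end{gather}
If $F$ is any Normal distribution function, with standard deviation $\sigma_F$, and $\Delta:=\sup_k|\PP(M\le k)-F(k+\frac12)|$, then
\begin{equation}\label{lower}\Delta\ge c\big(|\kappa|+\min\{1,|\sigma/\sigma_F-1|\}\big)-C/n.\end{equation}
\end{thm}

For $\nu=N^\alpha$ and fixed $t$, formula \eqref{skew} shows that $\sqrt n\,\kappa$ converges to
\[\frac{\tau}{v^{3/2}}\quad(\alpha<1),\qquad\frac{\vr+3v+\tau}{(\vr+v)^{3/2}}\quad(\alpha=1),\qquad\frac1{\sqrt\vr}\quad(\alpha>1).\]
Whenever this limit is nonzero, \eqref{lower} shows that no rounded Normal distribution is within $o(n^{-1/2})$ of $M$. In that case \eqref{cramer} also shows that, among $x=o(\sqrt n)$, the Normal density has vanishing relative error precisely for $x=o(n^{1/6})$.

\begin{proof}
We have $e_1(x)=\phi(x)(1+\kappa(x^3-3x)/6)$. Combine \eqref{edge} for $r=1$ with \eqref{round}, and replace the Riemann sum by an integral, at a cost $O(|\kappa|/\sigma)=O(1/n)$. This gives
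\[d_{\rm TV}(M,G)=\frac{|\kappa|}{12}\int_{\mathbb R}|x^3-3x|\phi(x)\dd x+O(1/n).\]
The integral equals $2\phi(0)+8\phi(\sqrt3)$, which proves \eqref{tvexact}. Next,
\[\sigma^2=N\,\E Y+N^2\Var Y,\qquad\kappa\sigma^3=N\,\E Y+3N^2\Var Y+N^3\,\E(Y-\E Y)^3,\]
so \eqref{skew} follows from Lemma~\ref{cum}.

For \eqref{lower}, put $y:=(k+\frac12-\E M)/\sigma$. Summing \eqref{edge} by the midpoint rule gives $\PP(M\le k)=\Phi(y)-\kappa(y^2-1)\phi(y)/6+O(1/n)$. Hence, for $|y|\le2$,
\[\Phi^{-1}\big(\PP(M\le k)\big)=y-\kappa(y^2-1)/6+O(1/n).\]
We may assume that $\Delta$ is below a small constant, since otherwise \eqref{lower} is trivial. The left-hand side is then within $C\Delta$ of $\Phi^{-1}(F(k+\frac12))$, which is an affine function of $y$ with slope $\sigma/\sigma_F$. Take three equally spaced integers $k$ for which $y$ lies within $O(1/\sigma)$ of $-1$, $0$ and $1$. The second difference gives $|\kappa|\le C(\Delta+1/n)$. The difference of the two outer values gives $|\sigma/\sigma_F-1|\le C(\Delta+1/n)$.
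\end{proof}

We now return to the {\sc clt} in the form in which it is stated in \cite{BTM}.

\begin{cor}\label{corN}
Let $\nu=N^\alpha$, fix $t\in(0,\infty]$, and assume $v>0$. Put $\gamma:=\max\{1-\alpha/2,1/2\}$, $\sigma_\star^2:=v1_{\{\alpha\le1\}}+\vr1_{\{\alpha\ge1\}}$, and
\[\Delta_N:=\sup_{y\in\mathbb R}\Big|\PP\Big(\frac{M-N\vr}{N^\gamma}\le y\Big)-\Phi\Big(\frac y{\sigma_\star}\Big)\Big|.\]
Then $\Delta_N=O(N^{-\chi(\alpha)})$ as $N\to\infty$, with $\chi$ as in \eqref{chi}. If $\alpha\ge\frac23$ or $\tau\ne0$, then $\Delta_N\asymp N^{-\chi(\alpha)}$.
\end{cor}

\begin{proof}
By Lemma~\ref{cum}, $(\E M-N\vr)/\sigma=O(n^{-1/2})$, and
\[\frac{\sigma^2}{N^{2\gamma}\sigma_\star^2}=1+\ve_N+O(1/\nu),\qquad\ve_N:=\frac\vr vN^{\alpha-1}1_{\{\alpha<1\}}+\frac v\vr N^{1-\alpha}1_{\{\alpha>1\}}.\]
Together with \eqref{tv} and $1/\sigma=O(n^{-1/2})$, this gives $\Delta_N\le C(n^{-1/2}+\ve_N)$, which is the upper bound.

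Conversely, \eqref{lower} gives $\Delta_N\ge c(|\kappa|+\ve_N)-C/n$. The term $\ve_N$ settles the cases $\frac23\le\alpha<1$ and $1<\alpha\le\frac32$. The term $|\kappa|$ settles $\alpha>\frac32$, and also $\alpha<\frac23$ when $\tau\ne0$. For $\alpha=1$, use that $M$ has an atom of size at least $c/\sigma\asymp N^{-1/2}$, by \eqref{edge}.
\end{proof}

\section{Large deviations}\label{large}

Theorem~\ref{main} covers values of $k/N$ in a fixed neighborhood of $\vr$. We now ask how far \eqref{saddle} extends. Throughout this section $m=1$, $\nu=N^\alpha$, and $t$ is fixed. Constants may also depend on $\alpha$, on $t$, and on the range of tilts or levels under consideration.

\subsection{Additive representation}
In \MII{} and in stationary \MI{} we can write, in distribution,
\begin{equation}\label{add}Y=\int_0^tf(s,Z(s))\dd s,\end{equation}
where $Z$ is a Markov chain with an irreducible rate matrix $\nu Q^\circ$.
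\begin{itemize}
\item In transient \MII{}, $Q^\circ=Q$ and $f(s,j)=\lambda_je^{-\mu_j(t-s)}$.
\item In stationary \MII{}, time reversal gives $Q^\circ=\tilde Q$ and $f(s,j)=\lambda_je^{-\mu_js}$.
\item In stationary \MI{}, $Y=\int_0^\infty\lambda_{\tilde J(r)}\exp(-\int_0^r\mu_{\tilde J(r')}\dd r')\dd r$, with $\tilde J$ the reversed chain. The time change $s=\int_0^r\mu_{\tilde J(r')}\dd r'$ gives $Q^\circ=\diag(\mu)^{-1}\tilde Q$ and $f(s,j)=(\lambda_j/\mu_j)e^{-s}$.
\end{itemize}
The attainable range of $Y$ has endpoints $y_-:=\int_0^t\min_jf(s,j)\dd s$ and $y_+:=\int_0^t\max_jf(s,j)\dd s$. For real $\theta$, let $H^\circ(s,\theta)$ be the Perron--Frobenius eigenvalue of $Q^\circ+\theta\diag f(s,\cdot)$, and put $\Psi(\theta):=\int_0^tH^\circ(s,\theta)\dd s$. We have
\[\max_j\big(\theta f(s,j)+q^\circ_{jj}\big)\le H^\circ(s,\theta)\le\max_j\theta f(s,j),\qquad|H^\circ(s,\theta)|\le|\theta|\,\|f(s,\cdot)\|.\]
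By dominated convergence, $\Psi(\theta)/\theta\to y_\pm$ as $\theta\to\pm\infty$.

\begin{lem}\label{tilt}
Let $Y$ be as in \eqref{add}, and let $\Theta>0$. Uniformly for real $|\theta|\le\Theta$ and large $\nu$,
\begin{equation}\label{Psi}\log\E e^{\nu\theta Y}=\nu\Psi(\theta)+O(1),\end{equation}
and the distribution of $Y$ tilted by $e^{\nu\theta Y}$ satisfies {\rm(R2)}, {\rm(R3)} and the variance bound in {\rm(R1)}.
\end{lem}

\begin{proof}
If $t=\infty$, we truncate the integral at a large horizon. The constants below do not depend on the horizon, so the claims pass to the limit (for (R2), by Hurwitz's theorem). We therefore take $t$ finite.

Let $r(s)$ be the positive right eigenvector for $H^\circ(s,\theta)$, with entries summing to $1$. It is a smooth function of $\theta f(s,\cdot)$, so its entries are at least $c$, and $\int_0^t\|\partial_s\log r\|\dd s\le C$. The process
\[r_{Z(s)}(s)\exp\int_0^s\Big(\nu\theta f(s',Z(s'))-\nu H^\circ(s',\theta)-[\partial_{s'}\log r(s')]_{Z(s')}\Big)\dd s'\]
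is a martingale. Taking expectations gives \eqref{Psi}.

Define $h_j(s,\theta):=\E(\exp(\nu\theta\int_s^tf(s',Z(s'))\dd s')\,|\,Z(s)=j)$. Over a period of length $1/\nu$ the exponent changes by $O(1)$, and all transition probabilities of $Z$ are at least $c$. Hence $h_i\asymp h_j$. Under the tilted measure $Z$ is an inhomogeneous Markov chain with rates $\nu G_{ij}(s)$, where $G_{ij}:=q^\circ_{ij}h_j/h_i\asymp q^\circ_{ij}$ for $i\ne j$. Its transition probabilities over a period $1/\nu$ are also at least $c$. So its transition matrices over a period $s'$ contract $\osc$ by a factor $Ce^{-c\nu s'}$.

For small complex $\eta$, put $w_j(s):=\log(h_j(s,\theta+\eta)/h_j(s,\theta))$. Then $w(t)=0$, and
\[-\partial_sw_i=\nu\sum_{j\ne i}G_{ij}(s)\big(e^{w_j-w_i}-1\big)+\nu\eta f(s,i).\]
As long as $\osc w\le1$, the solution cannot blow up, and variation of constants gives
\[\osc w(s)\le C\Big(|\eta|+\sup_{s'\ge s}\,(\osc w(s'))^2\Big).\]
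By continuity, $\osc w\le2C|\eta|\le1$ on all of $[0,t]$ if $|\eta|\le c$. Therefore $\E e^{\nu(\theta+\eta)Y}=\sum_j\PP(Z(0)=j)h_j(0,\theta)e^{w_j(0)}\ne0$, which is (R2).

If $f(s,j)$ never depends on $j$, then $Y$ is deterministic and we take $P=0$. Otherwise we take $P=1$. There are then states $i\ne j$ with $q^\circ_{ij}>0$ and an interval on which $|f(s,i)-f(s,j)|\ge c$. Define good cells in this interval as in Lemma~\ref{high}. As $G_{ij}\asymp q_{ij}^\circ$, at least $c\nu$ cells are good, except with tilted probability $Ce^{-c\nu}$.

Condition as in Step~2 of that lemma. Then $\nu Y$ is a constant plus $\sum_pU_p(y_p)$, with $c\le|U_p'|\le C$. The $y_p$ remain independent under the tilt, with bounded densities. So each $U_p(y_p)$ has a density bounded by $C$, supported on an interval of length at most $C$. Such a variable has variance at least $c$, and its characteristic function has modulus at most $1-c_\ve$ outside $(-\ve,\ve)$. This gives the variance bound, and (R3) for $\re z=0$. For $|\re z|\le\nu$, absorb $\re z$ into the tilt and use this bound with $\Theta+1$ in place of $\Theta$. For $|\re z|>\nu$, (R3) follows from $|Y|\le C$.
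\end{proof}

\subsection{Exact asymptotics}

\begin{thm}\label{LD}
As $N\to\infty$, we have $\PP(M=k)=\hat p(k)(1+O(1/n))$, uniformly for $k/N$ in a compact subset of
\begin{enumerate}[(1)]
\item $(0,\infty)$, if $\alpha>1$, for both models;
\item $(0,\infty)$, if $\alpha=1$, for Model {\sc ii} and stationary Model {\sc i};
\item $(y_-,y_+)$, if $\alpha<1$, for Model {\sc ii} and stationary Model {\sc i}.
\end{enumerate}
If the compact set lies to the right of $\vr$, then, with $\vt$ the saddlepoint,
\[\PP(M\ge k)=\frac{\hat p(k)}{1-e^{-\vt}}\big(1+O(1/n)\big).\]
In cases {\rm(2)} and {\rm(3)}, $K(\vt)=\nu\Psi(N(e^\vt-1)/\nu)+O(1)$.
\end{thm}

\begin{proof}
The range of $K'$ is $(0,\infty)$, so the saddlepoint exists. Let $\PP^\vt$ be the measure tilted by $e^{\vt M}$. Under it, $M$ is mixed Poisson with parameter $Ne^\vt Y$, and the distribution of $Y$ is tilted by $e^{z_0Y}$, where $z_0:=N(e^\vt-1)$. We have
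\begin{equation}\label{com}\PP(M=k')=e^{K(\vt)-\vt k'}\,\PP^\vt(M=k'),\qquad k/N=e^\vt\,\E^\vt Y.\end{equation}
If $\vt\ge0$, then $\E Y\le\E^\vt Y\le k/N$. If $\vt<0$, then $k/N\le\E^\vt Y\le C$. In both cases $|\vt|\le C$, $\E^\vt Y\ge c$ and $|z_0|\le CN$. We claim that $Y$ is regular under $\PP^\vt$.

In case (1), $z_0=o(\nu)$. Conditions (R2) and (R3) for the tilted distribution follow directly from those for the original one. By \eqref{quad} and Cauchy's estimate, the tilt changes the variance by $O(|z_0|/\nu^2)=o(1/\nu)$, so (R1) holds too.

In case (2), $|z_0|\le C\nu$, and Lemma~\ref{tilt} applies. In case (3), convexity and \eqref{Psi} show that the mean of $Y$ under the tilt $e^{\nu\Theta Y}$ is at least $\Psi(\Theta)/\Theta+O(1/\nu)$. For a large fixed $\Theta$ this exceeds $k/N$. The tilted mean increases with the tilt, so $z_0\le\Theta\nu$. Likewise $z_0\ge-\Theta\nu$, and again Lemma~\ref{tilt} applies. This proves the claim, as well as the formula for $K(\vt)$.

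Now apply Proposition~\ref{gen} under $\PP^\vt$, with $Ne^\vt$ in place of $N$. Since $e_1(x)=\phi(0)+O(x^2+|x|/\sqrt n)$, the expansion \eqref{edge} gives, with $\sigma_\vt^2:=K''(\vt)$,
\[\sqrt{2\pi}\,\sigma_\vt\,\PP^\vt(M=k+l)=1+O\Big(\frac1n+\frac{l}{\sigma_\vt\sqrt n}+\frac{l^2}{\sigma_\vt^2}\Big),\qquad l=0,1,2,\dots\]
Taking $l=0$ in \eqref{com} proves the first statement.

For the tail, \eqref{Sig} applied to the intermediate tilts shows that $K''\asymp N^2/n$ on $[0,\vt]$. Since $K'(\vt)-K'(0)\ge cN$, we obtain $\vt\ge cn/N$, and so $\vt\sigma_\vt\ge c\sqrt n$. Sum the last display against the geometric weights $(1-e^{-\vt})e^{-\vt l}$, whose first two moments are at most $1/\vt$ and $2/\vt^2$. The total error is $O(1/n)$.
\end{proof}

\section{Illustration}\label{illus}

We give two examples with $d=2$. The first shows that the condition $\tau\ne0$ in Corollary~\ref{corN} is the typical situation. Let $\mu_1=\mu_2=\mu$, so that the two models coincide, and put $q:=q_{12}+q_{21}$. Then $D=(I-\Pi)/q$, and \eqref{V} and \eqref{tauII} give
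\begin{align*}
v&=\frac{\pi_1\pi_2(\lambda_1-\lambda_2)^2}{\mu q}\big(1-e^{-2\mu t}\big),\\
\tau&=\frac{2\pi_1\pi_2(\pi_2-\pi_1)(\lambda_1-\lambda_2)^3}{\mu q^2}\big(1-e^{-3\mu t}\big).
\end{align*}
So if $\lambda_1\ne\lambda_2$ and $q_{12}\ne q_{21}$, the exponent $\chi(\alpha)$ is exact for every $\alpha>0$.

The second example shows that transient \MI{} cannot be included in case (3) of Theorem~\ref{LD}.

\begin{prop}\label{counter}
Consider Model {\sc i} with $q_{12}=q_{21}=1$, $\lambda=\mu=(1,2)$, $t=20$, $J$ stationary, and $\nu=N^\alpha$ with $\alpha<1$. The level $y:=1-(e^{-20}+e^{-30})/2$ lies in the interior of the range of $Y$. For $k=\lfloor Ny\rfloor$ and large $N$,
\[\PP(M=k)\le e^{-\nu/2}\,\hat p(k).\]
\end{prop}

\begin{proof}
Let $T$ be the time spent in state $2$ during $[0,20]$. By \eqref{ode}, $Y=1-e^{-20-T}$. Its smallest value is $y_-=1-e^{-20}$, and $\vr=1-e^{-30}$, so that $y=(y_-+\vr)/2$.

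We have $K(\vt)\ge\log\E e^{\vt NY}$. Jensen's inequality and the event $\{T=0\}$ give, respectively,
\[K(\vt)\ge\vt N\,\E Y,\qquad K(\vt)\ge\vt Ny_--20\nu-\log2.\]
Write $k=N(py_-+(1-p)\E Y)$; then $p\to\frac12$. Combining the two bounds with these weights yields $K(\vt)-\vt k\ge-(10+o(1))\nu$ for all $\vt$. The saddlepoint is negative, so $K''(\vt)\le k+N^2$ there. Hence $\hat p(k)\ge e^{-(10+o(1))\nu}$.

On the other hand, if $T>\log3$ then $Y>1-e^{-20}/3>y$, and the Poisson probability of the value $k$ is at most $e^{-cN}$. The symmetric matrix $Q-\diag(0,\frac{15}4)$ has largest eigenvalue $-\frac34$, so that $\E e^{-15\nu T/4}\le e^{-15\nu}$. By Markov's inequality,
\[\PP(M=k)\le e^{-cN}+3^{15\nu/4}e^{-15\nu}\le e^{-10.8\nu}\]
for large $N$, because $\nu=o(N)$.
\end{proof}

\section{Discussion and conclusion}\label{disc}

We have determined the accuracy of the {\sc clt} for the Markov-modulated infinite-server queue. The effective sample size is $n=\min\{N,\nu\}$, and in terms of $n$ the number of jobs has the local expansions familiar from sums of independent lattice variables. When the exact mean and variance are used, the bounds are uniform across the phase transition at $\alpha=1$. The loss of accuracy near $\alpha=1$ that was seen numerically in \cite{BTM} is caused by dropping one of the two terms of the variance, and Corollary~\ref{corN} quantifies it.

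Several questions are not settled here. Our results concern a single time epoch, and give no rate for the functional limit theorems of \cite{AND,FCLT,JAN}. For $\alpha<1$ we have not treated levels outside $(y_-,y_+)$. For transient \MI{} with $\alpha\le1$, our exact asymptotics are limited to the window of Theorem~\ref{main}. When $\alpha<1$, Proposition~\ref{counter} shows that a formula other than the saddlepoint approximation is in general needed beyond that window.

\end{document}
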